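# Nonparametric Deconfounding via Laplacian Transfer Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections for hidden confounding usually need instruments, proxies, a linear effect or a special confounding structure. We show that it is enough to have two datasets that share a confounder and differ in the amount of exogenous noise in their covariates. The confounder may have any dimension and any distribution. The causal function, which need not be linear or smooth, solves a well-posed Laplace-type equation and is identified up to a constant. For Gaussian noise, identification holds for every confounder if and only if the two noise covariances are strictly ordered. We introduce LapTrans, which solves the equation on a graph and transfers the resulting residuals to a target dataset with its own causal function. For a Gaussian noise difference of unknown covariance, LapTrans estimates the confounding bias of the target at the parametric rate. Consequently, when the sources are at least as large as the target, the target causal function can be estimated at the minimax rate of unconfounded regression. This holds over general function classes, including functions of a few unknown coordinates among exponentially many.

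*Keywords: Hidden confounding; Transfer learning; Nonparametric identification; Graph Laplacian; Minimax rate*

## 1 Introduction

A regression function loses its causal meaning when a hidden variable drives both the covariates and the response. Each standard remedy asks for something extra. Instrumental variable and proxy methods need auxiliary measurements (Newey and Powell 2003; Miao et al. 2018). Spectral methods need confounders that act linearly on many covariates (Ćevid et al. 2020; Guo et al. 2022; Scheidegger et al. 2025). The nonlinear method of Li et al. (2024) needs Gaussian confounders. For a nonparametric causal function, instruments have a further cost, because the estimating equation is ill-posed and the optimal rates are slower than in regression (Hall and Horowitz 2005).

Chen, Jiang, Liu and Yao (2025) proposed using related datasets instead. Their method, ProTrans, transfers residuals between linear models that share a confounder. The confounding cancels in the difference between the target and source coefficients, whatever its structure. The target coefficient itself must still be deconfounded spectrally, under spike and eigengap conditions. This leaves open the question behind their work: can source data deconfound the target effect itself, with no structure imposed on the confounder?

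For linear effects, changes in noise variance are known to help (Rigobon 2003; Lewbel 2012). The result closest to ours is the causal Dantzig of Rothenhäusler et al. (2019), which identifies a linear effect from two environments that differ by an unobserved additive perturbation. Zou et al. (2026) use heteroscedasticity in linear and partially linear graphs. Zhang et al. (2026) treat nonlinear effects and hidden confounding in separate extensions of a multi-environment method.

The nonparametric problem looks much harder. As an ordinary instrument, a binary dataset label supplies only two equations for an unknown function. Torgovitsky (2015) and D'Haultfœuille and Février (2015) overcome this when each covariate is monotone in a single scalar disturbance. That condition fails when the covariates are driven by both a confounder and unobserved noise.

We solve the nonparametric problem. Our starting point is that the confounding bias in a noisier dataset is a known average of the bias in a less noisy one. This gives an integral equation of the second kind, whose operator is the Laplacian of a connected network. Our estimator, LapTrans, solves its empirical version.

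Our contributions concern identification and estimation. First, two datasets identify an arbitrary causal function under arbitrary additive confounding, even when the law of the perturbation is unknown (Theorem 1). For Gaussian noise we find the exact condition for identification (Proposition 1). Second, the confounding bias can be estimated at the root-$n$ rate with no smoothness of the causal function (Theorem 2). Deconfounding then costs nothing in rate, even in high dimension (Theorem 3 and Proposition 2). To our knowledge, none of these results was known for a nonparametric causal function.

Several tools are borrowed. Residual transfer comes from Chen et al. (2025), and adding artificial noise to covariates recalls Cook and Stefanski (1994). The cut and maximum principles are classical for electrical networks (Doyle and Snell 1984). Our selection step combines minimum-distance tournaments (Yatracos 1985; Devroye and Lugosi 2001) with medians of means.

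Section 2 presents the model and the method. Section 3 treats identification and bias estimation, and Section 4 treats high-dimensional target estimation. All proofs are in the Supplementary Material that follows.

## 2 Deconfounding via Laplacian Transfer Learning

### 2.1 Confounded model: obstacle and key identity

We observe two sources, labelled $0$ and $1$, and a target, labelled $t$. The datasets are independent. Dataset $k$ consists of $n_k$ independent copies of $(X^{(k)},Y^{(k)})\in\mathbb R^d\times\mathbb R$, where
$$
Y^{(k)}=m_k(X^{(k)})+g(H^{(k)})+\varepsilon^{(k)},\qquad X^{(k)}=f(H^{(k)})+E^{(k)}. \tag{1}
$$
The functions $f,g,m_k$ are unknown and measurable. The sources share a causal function $m_0=m_1=m_s$, while $m_t$ may be unrelated to $m_s$. Chen et al. (2025) study model (1) with linear $m_k$ and $g$.

Our upper bounds also allow the target to be source 1 itself, in which case only two datasets are used. Write $n_s=\min(n_0,n_1)$ and $n=\min(n_s,n_t)$.

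**Assumption 1.**

a. The confounders $H^{(k)}$ have a common law on an arbitrary measurable space. In each dataset, $E^{(k)}$ is independent of $H^{(k)}$, $\mathbb E[\varepsilon^{(k)}\mid H^{(k)},E^{(k)}]=0$, and the three terms of $Y^{(k)}$ are integrable.

b. For $k\in\{1,t\}$, $E^{(k)}$ has the law of $E^{(0)}+W_k$, with $W_k$ independent of $E^{(0)}$. The vector $W_1$ has an even, bounded, everywhere positive density $q_1$, and $X^{(0)}$ has a density $\pi_0$.

The perturbations $W_k$ are not observed, and the samples are not paired. Part b holds, for example, when the $E^{(k)}$ are centred Gaussian with covariances $0\prec\Sigma_0\prec\Sigma_t\preceq\Sigma_1$.

The regression function in dataset $k$ is $\mu_k=m_k+b_k$, where $b_k(x)=\mathbb E[g(H^{(k)})\mid X^{(k)}=x]$ is the confounding bias. The obstacle is to separate the two summands. Let $V=Y^{(0)}-m_s(X^{(0)})$, and take $W_k$ independent of source 0. For bounded $\psi$ and $k\in\{1,t\}$,
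$$
\mathbb E\big[\{Y^{(k)}-m_k(X^{(k)})\}\psi(X^{(k)})\big]=\mathbb E\big[V\psi(X^{(0)}+W_k)\big], \tag{2}
$$
because both sides equal $\mathbb E[g(H^{(0)})\psi(f(H^{(0)})+E^{(0)}+W_k)]$. If $W_k$ has a positive density $q_k$, then the density of $X^{(k)}$ and the bias are
$$
\pi_k(x)=\mathbb E\,q_k(x-X^{(0)}),\qquad b_k(x)=\frac{\mathbb E[Vq_k(x-X^{(0)})]}{\pi_k(x)}. \tag{3}
$$
Define $(L\chi)(x)=\mathbb E[\{\chi(x)-\chi(X^{(0)})\}q_1(x-X^{(0)})]$. Substituting (3) into $\mu_1=m_s+b_1$ gives, almost everywhere,
$$
(Lm_s)(x)=\mu_1(x)\pi_1(x)-\mathbb E[Y^{(0)}q_1(x-X^{(0)})]. \tag{4}
$$
The confounder does not appear in (4). The operator $L$ is the Laplacian of a network in which points $x$ and $y$ are joined with conductance $q_1(x-y)$.

**Remark 1.** If $W_t=0$, identity (2) gives $m_t-m_s=\mu_t-\mu_0$, which is the cancellation behind ProTrans. If $m_s$ and $\psi$ are linear, it gives the causal Dantzig equation. Equation (4) uses all test functions at once.

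### 2.2 LapTrans: Laplacian transfer learning

Let $Q=[-1,1]^d$ and $\ell=\lfloor d/2\rfloor+1$. Fix a bounded kernel $K$ supported in $Q$, with integral one and vanishing moments of orders $1,\dots,\ell-1$. Put $K_h=h^{-d}K(\cdot/h)$. Denote the source 0 sample by $(x_j,y_j)$, $j\le n_0$.

> **Algorithm 1 (LapTrans).**
>
> **Input:** the two sources, and positive even estimates $\hat q_1,\hat q_t$ of the perturbation densities.
>
> *Source model estimation*
>
> 1. With $h=n_1^{-1/d}$, set $\hat N(x)=n_1^{-1}\sum_iY_i^{(1)}K_h(x-X_i^{(1)})$.
> 2. Set $\hat D_i=\hat N(x_i)-n_0^{-1}\sum_jy_j\hat q_1(x_i-x_j)$.
> 3. Define the matrix $\hat L$ by $(\hat La)_i=n_0^{-1}\sum_j\hat q_1(x_i-x_j)(a_i-a_j)$. Set $\hat a=\hat L^\dagger\hat D$, where $\dagger$ is the Moore–Penrose inverse.
>
> *Residual transfer*
>
> 4. Set $\hat\pi_k(x)=n_0^{-1}\sum_j\hat q_k(x-x_j)$ for $k\in\{1,t\}$.
> 5. Return $\hat b(x)=\{n_0\hat\pi_t(x)\}^{-1}\sum_j(y_j-\hat a_j)\hat q_t(x-x_j)$.

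The Laplacian is inverted without regularization, and the bandwidth involves no smoothness of $m_s$. The bandwidth is so small that $\hat a_j$ need not be consistent for $m_s(x_j)$. Only smooth averages of these values enter $\hat b$.

## 3 Theoretical Guarantees for LapTrans

### 3.1 Causal function identification

A constant can always be moved between $g$ and the $m_k$. This does not affect causal contrasts $m_k(x)-m_k(x')$, and it is the only ambiguity.

**Theorem 1.** *Suppose Assumption 1 holds and the characteristic function of $X^{(0)}$ is nonzero on a dense set. Then the laws of the three datasets determine $m_s$ and $m_t$ up to a common additive constant, almost everywhere with respect to the covariate laws.*

The condition on the characteristic function serves only to determine the laws of $W_1$ and $W_t$. It holds whenever $X^{(0)}$ has an exponential moment. For Gaussian noise, the ordering in Assumption 1.b is also necessary.

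**Proposition 1.** *Consider two sources satisfying Assumption 1.a, with $E^{(k)}\sim N(0,\Sigma_k)$ and unknown $\Sigma_k\succ0$. If $\Sigma_1-\Sigma_0$ is positive or negative definite, then $m_s$ is identified up to a constant. Otherwise there are two models with these noise covariances that generate the same data, and whose causal functions differ by a nonconstant polynomial.*

The second case includes $\Sigma_0=\Sigma_1$, the homogeneous setting of Chen et al. (2025). Their Remark 3 treats differences in noise as a nuisance. Proposition 1 shows that such differences are what allow the structural conditions on the confounder to be dropped.

### 3.2 Confounding bias estimation

For $\iota\in\{\pm1\}^d$, define the corner cube $Q_\iota=\{z:1\le\iota_lz_l\le2\text{ for all }l\}$. Fix $M\ge1$.

**Assumption 2.**

a. The pair $(q_1,q_t)$ lies in a known class $\mathcal W$, which is one of the following.

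- (G) Centred Gaussian densities with covariances $M^{-1}I\preceq\Delta_t\preceq\Delta_1\preceq MI$.
- (R) Even $C^\ell$ densities with $q_t\le Mq_1$, $q_k(0)\ge1/M$ and $|\partial^\alpha q_k|\le Mq_k$ for $|\alpha|\le\ell$.

b. The density $\pi_0$ is $C^\ell$, with $|\partial^\alpha\pi_0|\le M$ for $|\alpha|\le\ell$. Each $Q_\iota$ has probability at least $1/M$ under $\pi_0$.

c. For $k=0,1$, $\mathbb E|X^{(k)}|^{8d}\le M$ and $\mathbb E|Y^{(k)}|^4\le M$. Also $\mathbb E|m_s(X^{(0)})|^4\le M$.

Class (R) is nonparametric and contains logistic and Student densities. Part b is automatic, after enlarging $M$, if $E^{(0)}$ is Gaussian with covariance bounded above and below. There is no smoothness, growth or spectral condition on $f$, $g$ or the $m_k$ beyond these moments.

In class (G), we have $\Delta_k=\mathbb EX^{(k)}X^{(k)\top}-\mathbb EX^{(0)}X^{(0)\top}$. The *moment estimator* projects the two sample versions of this difference onto the convex set in (G), in Frobenius norm.

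**Theorem 2.** *Suppose Assumptions 1 and 2 hold. Let $(\hat q_1,\hat q_t)$ be any estimator with values in $\mathcal W$, and put $\eta^2=\mathbb E\max_{k\in\{1,t\}}\|\hat q_k-q_k\|_\infty^2$. Then*
$$
\mathbb E\Big[1\wedge\sup_{x\in Q}\big|\{\hat b(x)-\hat b(0)\}-\{b_t(x)-b_t(0)\}\big|\Big]+\mathbb E\sup_{Q}|\hat\pi_t-\pi_t|\le C\big(n_s^{-1/2}+\eta\big),
$$
*where $C$ depends only on $d,M,K$. In class (G), the moment estimator has $\eta\le Cn^{-1/2}$.*

In class (G), the confounding bias is therefore estimable at the parametric rate. If $\hat\mu$ is any estimate of the target regression function, then $\hat\mu-\hat b$ estimates $m_t$ on $Q$, up to a constant, with only $O_P(n^{-1/2})$ additional error. Proposition 2 below shows that the term $n_s^{-1/2}$ is unavoidable.

**Remark 2.** Misspecification is not amplified. Suppose that source 1 has regression function $m_s+b_1+\varrho$, because its causal function or its confounding effect differs from that of source 0. Then Theorem 2 holds with $C\,\mathbb E|\varrho(X^{(1)})|$ added to the bound.

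## 4 High-Dimensional Target Estimation for LapTrans

Now let the covariates have dimension $p$, which may be much larger than $n$. Fix $r\le p$ and put $d=\min(2r,p)$. Taking $r=p$ gives the low-dimensional case.

**Assumption 3.** Both $m_s$ and $m_t$ depend only on the coordinates in an unknown set $S^*$ of size $r$. For every $S\supseteq S^*$ of size $d$:

a. The data $(X_S^{(k)},Y^{(k)})$ satisfy Assumptions 1 and 2 with class (G).

b. $\mathbb E[(Y^{(t)})^2\mid X_S^{(t)}=x]\le M$ for $x\in Q$.

Model (1) and Assumption 1 are preserved when coordinates outside $S^*$ are discarded, so the confounder remains unrestricted.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the uniform probability on $[-1,1]^p$, and put $m_t^\circ=m_t-\langle m_t,1\rangle$. Let $\mathcal F_0$ be any list of $J$ mean-zero functions in $L^2([-1,1]^r)$. A *candidate* $A$ consists of a set $S_A$ of $r$ coordinates and a function $\varphi\in\mathcal F_0$. It defines $\varphi_A(x)=\varphi(x_{S_A})$.

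Given $\delta\in(0,1)$, let $B_1$ and $B_2$ be the smallest odd integers exceeding $8\log(2p^d/\delta)$ and $8\log(2p^rJ/\delta)$. The estimator has three steps.

1. Split each dataset into $B_1$ equal blocks. For every $S$ of size $d$, run Algorithm 1 on the coordinates $S$ in each block, using the moment estimator. Let $\bar b_S$ and $\bar\pi_S$ be the pointwise medians of $\hat b-\hat b(0)$ and $\hat\pi_t$ over blocks.

2. For each unordered pair with $\varphi_A\ne\varphi_{A'}$, fix a set $S\supseteq S_A\cup S_{A'}$ of size $d$. Fix also $u_{AA'}=\pm(\varphi_A-\varphi_{A'})/\|\varphi_A-\varphi_{A'}\|$, regarded as a function of $x_S$ that vanishes outside $Q$. Split the target into $B_2$ equal blocks and set
$$
\hat T_{AA'}=\operatorname*{median}_{\text{blocks}}\ \operatorname*{mean}_{i\in\text{block}}\frac{Y_i^{(t)}u_{AA'}(X^{(t)}_{i,S})}{2^d\,\bar\pi_S(X^{(t)}_{i,S})}-\langle u_{AA'},\bar b_S\rangle .
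$$

3. Let $\hat m=\varphi_{\hat A}$, where $\hat A$ minimizes $\max_{A'}|\langle u_{AA'},\varphi_A\rangle-\hat T_{AA'}|$.

**Theorem 3.** *Under Assumption 3, there are $c,C>0$ depending only on $r,M,K$ such that the following holds. If $\log(2p/\delta)\le cn$ and $\log J\le cn_t$, then with probability at least $1-\delta$,*
$$
\|\hat m-m_t^\circ\|\le3\min_{A:\,S_A=S^*}\|\varphi_A-m_t^\circ\|+C\sqrt{\frac{\log J}{n_t}}+C\sqrt{\frac{\log(2p/\delta)}{n}}.
$$

The complexity of $m_t$ is charged only to the target sample, and the complexity of $m_s$ is not charged at all.

To state the minimax consequence, let $\mathcal F$ be a uniformly bounded class of mean-zero functions on $[-1,1]^r$ that contains all sufficiently small multiples of the coordinate functions. Suppose that its $L^2$ covering numbers satisfy $\log\mathcal N(\epsilon)\asymp\epsilon^{-a}$ as $\epsilon\to0$, for some $a>0$. Let $\mathcal P$ be the set of three-dataset models satisfying Assumption 3 for which $m_t^\circ$, as a function of $x_{S^*}$ on the cube, lies in $\mathcal F$. Put
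$$
\epsilon_n=n_t^{-1/(2+a)}+\sqrt{\log(2p)/n}.
$$
Applying Theorem 3 to an $n_t^{-1/(2+a)}$-net of $\mathcal F$ gives error $O_P(\epsilon_n)$ uniformly over $\mathcal P$ when $\log(2p)=o(n)$. This rate is optimal.

**Proposition 2.** *If $M$ is large enough, there is $c>0$ such that, whenever $\log(2p)\le cn$,*
$$
\inf_{\hat m}\sup_{\mathcal P}\ \mathbb P\big(\|\hat m-m_t^\circ\|\ge c\,\epsilon_n\big)\ge1/7 .
$$

When $n_s\ge n_t$, the rate $\epsilon_n$ is the one for regression without confounding (Yang and Barron 1999; Yang and Tokdar 2015). For Hölder smoothness $\gamma$, it is
$$
n_t^{-\gamma/(2\gamma+r)}+\sqrt{\log(2p)/n_t}.
$$
For additive Hölder functions, the first term becomes $n_t^{-\gamma/(2\gamma+1)}$.

**Remark 3.** The results have the following limits.

- Confounding is additive, and the confounder has the same law in all datasets.
- The rates require the target noise to lie between the two source levels, as in Assumption 2.a.
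- For a wholly unknown perturbation law, we prove identification and the bound involving $\eta$, but no optimal rate.
- The integers $d$ and $r$ are fixed, and the constants can be large.
- Algorithm 1 is a single linear solve, but the selection in this section is exhaustive.
- We give no limit distribution and no numerical study.

## SUPPLEMENTARY MATERIAL

### S1 Proof of Theorem 1

Take two models that generate the same data, and mark the second with primes. The characteristic function of $X^{(k)}$ is the product of those of $X^{(0)}$ and $W_k$. So the characteristic functions of $W_k$ and $W_k'$ agree on a dense set, and hence everywhere. The operator $L$ and the right side of (4) are thus the same in both models.

It follows that $\chi=m_s-m_s'$ satisfies $L\chi=0$ almost everywhere. For $\tau\in\mathbb R$, integrate this equation against $\pi_0$ over $\{\chi>\tau\}$:
$$
\iint_{\chi(x)>\tau}\{\chi(x)-\chi(y)\}\,q_1(x-y)\,\pi_0(x)\pi_0(y)\,dx\,dy=0.
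$$
The integral converges absolutely, since $q_1$ is bounded and $\chi\in L^1(\pi_0)$. The region where also $\chi(y)>\tau$ contributes zero, because $q_1$ is even. On the remaining region, $\{\chi(x)-\chi(y)\}q_1(x-y)$ is strictly positive. Therefore
$$
\mathbb P\{\chi(X^{(0)})>\tau\}\,\mathbb P\{\chi(X^{(0)})\le\tau\}=0\quad\text{for all }\tau.
$$
So $\chi$ equals a constant $c_0$ almost everywhere with respect to $\pi_0$.

Subtracting the two versions of (2) gives $\mathbb E[\{m_k-m_k'-c_0\}(X^{(k)})\psi(X^{(k)})]=0$ for all bounded $\psi$ and $k\in\{1,t\}$. Hence $m_k-m_k'=c_0$ almost surely in these datasets too. ∎

### S2 Proof of Proposition 1

The ratio of the characteristic functions of $X^{(1)}$ and $X^{(0)}$ near the origin determines $\Delta=\Sigma_1-\Sigma_0$. If $\Delta$ is definite, relabel the sources so that $\Delta\succ0$. Then $q_1$ is the $N(0,\Delta)$ density in every compatible model, and the argument of Section S1 applies.

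Suppose that $\Delta$ is not definite. After a linear change of coordinates, $\Sigma_0=I$ and $\Sigma_1=\operatorname{diag}(\lambda_l)$, where either $\lambda_1=1$ or $\lambda_1>1>\lambda_2$. Take $f(H)=H\sim N(0,\operatorname{diag}(\tau_l))$. Given $X^{(k)}=x$, the coordinates of $H$ are independent, with means $\tau_lx_l/(\tau_l+\Sigma_{k,ll})$.

If $\lambda_1=1$, let $g_*(H)=H_1$. Otherwise let $g_*(H)=H_1H_2$, and choose $\tau_1,\tau_2>0$ with
$$
\frac{\tau_1+\lambda_1}{\tau_1+1}=\frac{\tau_2+1}{\tau_2+\lambda_2}.
$$
This is possible because each side exceeds one and decreases continuously to one. In both cases, $b(x)=\mathbb E[g_*(H)\mid X^{(k)}=x]$ is the same nonconstant polynomial for $k=0$ and $k=1$.

The first model has $m_s=0$, $g=g_*$ and $\varepsilon=0$. The second has $m_s=b$, $g=0$ and $\varepsilon=g_*(\tilde H)-b(X)$. Here $\tilde H$ is drawn, given $(H,E)$, from the conditional law of $H$ given $X$ in that dataset. Then $\mathbb E[\varepsilon\mid H,E]=0$, and $(X,\tilde H)$ has the law of $(X,H)$. In both models, $(X,Y)$ has the law of $(X,g_*(H))$. ∎

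### S3 Proof of Theorem 2

The error of $\hat b$ is a weighted average of equation errors. We show that the weights are bounded (Step 2) and smooth (Step 3). Averaging against smooth weights then gives the root-$n$ rate (Step 5).

Constants $c,C$ depend only on $d,M,K$. Put $w(y)=(1+|y|^2)^d$ and
$$
\mathcal G=\{\Phi\in C^\ell(\mathbb R^d):|\partial^\alpha\Phi(y)|\le(1+|y|)^\ell\text{ for all }y\text{ and }|\alpha|\le\ell\}.
$$

**Lemma S1.** *For independent copies $(X_i,Z_i)$, $i\le n'$, of a pair $(X,Z)$,*
$$
\mathbb E\sup_{\Phi\in\mathcal G}\Big|\frac1{n'}\sum_iZ_i\Phi(X_i)-\mathbb E\,Z\Phi(X)\Big|\le C\Big\{\frac{\mathbb E\,Z^2w(X)^2}{n'}\Big\}^{1/2}.
$$

*Proof.* Since $\ell\le d$, the derivatives of $\Phi/w$ up to order $\ell$ are bounded by $C(1+|y|)^{-d}$. So $\Phi/w$ has norm at most $C$ in the Sobolev space $H^\ell(\mathbb R^d)$. Since $\ell>d/2$, evaluation at $y$ is represented by an element $\kappa_y$ of this space with norm at most $C$.

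The supremum is therefore at most $C$ times the norm of the centred average of the vectors $Z_iw(X_i)\kappa_{X_i}$. The expected squared norm of that average is at most $C\,\mathbb EZ^2w(X)^2/n'$. ∎

**Step 1: properties of the kernels.** Every density in either class is bounded by $C$, and is at least $c$ on the ball of radius $4\sqrt d$. In class (R), this holds because its logarithm is Lipschitz. We claim that for each $x\in Q$ and $y\in\mathbb R^d$ there is an $\iota$ such that
$$
\hat q_t(x-y)\le C\min_{z\in Q_\iota}\hat q_1(y-z). \tag{5}
$$
In both classes $\hat q_t\le C\hat q_1$. In class (R), the Lipschitz property then gives (5) for any $\iota$.

In class (G), put $\Omega=\hat\Delta_1^{-1}$ and let $\iota$ be the sign vector of $\Omega(y-x)$. For $z\in Q_\iota$ we have $(z-x)^\top\Omega(y-x)\ge0$. Hence
$$
(y-z)^\top\Omega(y-z)\le(y-x)^\top\Omega(y-x)+C,
$$
which proves (5).

Let $\mathcal E$ be the event that every corner cube contains at least $n_0/(2M)$ of the points $x_j$. Chernoff's bound gives $\mathbb P(\mathcal E^c)\le2^de^{-n_0/(8M)}$. On $\mathcal E$, for all $x\in Q$ and $y\in\mathbb R^d$,
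$$
\hat\pi_t(x)\ge c,\qquad \hat q_t(x-y)\le C\hat\pi_1(y). \tag{6}
$$
Steps 2 and 3 are deterministic statements on $\mathcal E$.

**Step 2: the weights are bounded.** Fix $x\in Q$ and define
$$
v(y)=\frac{\hat q_t(x-y)}{\hat\pi_t(x)}-\frac{\hat q_t(y)}{\hat\pi_t(0)},\qquad v_j=v(x_j).
$$
Then $\sum_jv_j=0$. The matrix $\hat L$ is symmetric, and its kernel consists of the constant vectors. So there is a unique $\omega$ with $\hat L\omega=v$ and $\sum_j\omega_j=0$. We show that $\max_j|\omega_j|\le C$.

In each corner cube, take a median of the values $\omega_j$ at the points it contains. Let $\tau_+$ and $\tau_-$ be the largest and smallest of these medians, and let $I=\{i:\omega_i>\tau_-\}$. Terms with both indices in $I$ cancel, so
$$
1\ge\frac1{n_0}\sum_{i\in I}v_i=\frac1{n_0^2}\sum_{i\in I,\,j\notin I}\hat q_1(x_i-x_j)(\omega_i-\omega_j).
$$
All terms on the right are positive. At least $n_0/(4M)$ points in one corner cube have $\omega_i\ge\tau_+$, and at least $n_0/(4M)$ points in one corner cube have $\omega_j\le\tau_-$. Each such pair has $\hat q_1(x_i-x_j)\ge c$. It follows that $\tau_+-\tau_-\le C$.

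Next let $i$ maximize $\omega_i$, and take $\iota$ from (5) with $y=x_i$. All terms of $(\hat L\omega)_i$ are nonnegative, and at least $n_0/(4M)$ points of $Q_\iota$ have $\omega_j\le\tau_+$. By (5) and (6),
$$
c\,(\omega_i-\tau_+)\,\hat q_t(x-x_i)\le(\hat L\omega)_i=v_i\le C\,\hat q_t(x-x_i).
$$
Thus $\max_i\omega_i\le\tau_++C$. The same argument for $-\omega$, with $0$ in place of $x$, gives $\min_i\omega_i\ge\tau_--C$. Since $\omega$ has mean zero, it is bounded by $C$.

**Step 3: the weights are smooth.** The equation $\hat L\omega=v$ says that $\omega_i=\Phi_x(x_i)$, where
$$
\Phi_x(y)=\frac{v(y)+n_0^{-1}\sum_j\omega_j\hat q_1(y-x_j)}{\hat\pi_1(y)}.
$$
We claim that every derivative of order $i\le\ell$ of the numerator or denominator is at most $C(1+|y|)^i\hat\pi_1(y)$ in absolute value.

In both classes, $|\partial^\alpha\hat q_k(z)|\le C(1+|z|)^{|\alpha|}\hat q_k(z)$. With (6), this proves the claim for $v$. In class (R), the claim for the two sums follows directly from $|\partial^\alpha\hat q_1|\le M\hat q_1$ and Step 2.

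In class (G), it suffices to bound $n_0^{-1}\sum_j(1+|y-x_j|)^i\hat q_1(y-x_j)$. Put $R=2M(1+|y|)$. Terms with $|y-x_j|\le R$ contribute at most $(1+R)^i\hat\pi_1(y)$. The others contribute at most $Ce^{-R^2/(4M)}$. This is at most $C\hat\pi_1(y)$, because (6) with $x=0$ gives $\hat\pi_1(y)\ge ce^{-M|y|^2/2}$.

The claim and the quotient rule give $\Phi_x/C\in\mathcal G$ for every $x\in Q$.

**Step 4: error decomposition.** Put $a_j^*=m_s(x_j)$, $V_j=y_j-a_j^*$ and $\xi=\hat D-\hat La^*$. Let $\tilde b$ be defined like $\hat b$, with $a^*$ in place of $\hat a$. The vector $\hat L(\hat a-a^*)$ is $\xi$ minus its mean. Since $\omega$ has mean zero,
$$
v^\top(\hat a-a^*)=\omega^\top\hat L(\hat a-a^*)=\omega^\top\xi .
$$
Therefore
$$
\hat b(x)-\hat b(0)=\tilde b(x)-\tilde b(0)-\frac1{n_0}\sum_i\Phi_x(x_i)\,\xi_i. \tag{7}
$$

To control $\tilde b$, note that replacing $\hat q_t$ by $q_t$ in $n_0^{-1}\sum_jV_j\hat q_t(x-x_j)$ or in $\hat\pi_t(x)$ costs at most $C\eta$ in expected supremum, by Cauchy–Schwarz. The functions $q_t(x-\cdot)$ lie in $C\mathcal G$. Apply Lemma S1 with $Z=V$ and with $Z=1$. Using (3), (6) and the bound $|b_t|\le C$ on $Q$, we obtain
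$$
\mathbb E\sup_Q|\hat\pi_t-\pi_t|+\mathbb E\,1_{\mathcal E}\sup_Q|\tilde b-b_t|\le C(n_0^{-1/2}+\eta). \tag{8}
$$

For the last term of (7), define $N(y)=\mathbb E[\{V+m_s(y)\}q_1(y-X^{(0)})]$. By (3), $N=\mu_1\pi_1$ almost everywhere. Direct substitution gives $\xi_i=\zeta(x_i)-\xi_i'$, where
$$
\zeta=\hat N-N,\qquad \xi_i'=\frac1{n_0}\sum_j\{V_j+m_s(x_i)\}\hat q_1(x_i-x_j)-N(x_i).
$$
Replacing $\hat q_1$ by $q_1$ in $\xi_i'$ costs at most $C\eta$ in expectation. After this replacement, condition on observation $i$. The terms with $j\ne i$ are independent, with mean $N(x_i)$ and second moment at most $C\{1+m_s(x_i)^2\}$. The term $j=i$ contributes $O(1/n_0)$ in expectation.

Hence $\mathbb E|\xi_i'|\le C(n_0^{-1/2}+\eta)$. By Step 2, the contribution of $\xi'$ to (7) obeys the same bound, uniformly in $x$.

**Step 5: averaging the kernel error.** By Step 3, it remains to prove
$$
\mathbb E\sup_{\Phi\in\mathcal G}\Big|\frac1{n_0}\sum_i\Phi(x_i)\zeta(x_i)\Big|\le Cn_s^{-1/2}. \tag{9}
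$$
Assumption 2.c gives $\mathbb E(Y^{(1)})^2w(X^{(1)})^2\le C$. Since $\pi_1\le C$, it follows that $\int N^2w^2\le C$. Moreover,
$$
\mathbb E\hat N(y)^2\le(K_h*N)(y)^2+n_1^{-1}\mathbb E\big[(Y^{(1)})^2K_h(y-X^{(1)})^2\big].
$$
The weight $w$ changes by a bounded factor over distances at most $\sqrt d$, and $n_1h^d=1$. Integrating against $w^2$ therefore gives $\mathbb E\int\zeta^2w^2\le C$.

Apply Lemma S1 conditionally on source 1, with $Z=\zeta(X^{(0)})$. As $\pi_0\le M$, the average in (9) differs from $\int\Phi\pi_0\zeta$ by at most $Cn_0^{-1/2}$ in expected supremum.

Put $\Psi=\Phi\pi_0$, which lies in $C\mathcal G$ by Assumption 2.b. Then
$$
\int\Psi\zeta=\frac1{n_1}\sum_iY_i^{(1)}\int K_h(y-X_i^{(1)})\Psi(y)\,dy-\mathbb E\,Y^{(1)}\Psi(X^{(1)}).
$$
By Taylor's theorem and the vanishing moments of $K$, the inner integral differs from $\Psi(X_i^{(1)})$ by at most $Ch^\ell w(X_i^{(1)})$. Also $h^\ell\le n_1^{-1/2}$. Applying Lemma S1 to source 1 now proves (9).

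Combining (7)–(9) with the bound on $\mathbb P(\mathcal E^c)$ proves the main inequality.

**Step 6: the moment estimator and Remark 2.** The sample second-moment matrices have mean squared error at most $C/n$. Projection onto a closed convex set containing the truth does not increase the error. The map from a covariance matrix to its Gaussian density is Lipschitz in supremum norm on $\{M^{-1}I\preceq\Delta\preceq MI\}$. Hence $\eta\le Cn^{-1/2}$.

In the setting of Remark 2, we have $\mu_1\pi_1=N+\varrho\pi_1$. Redefine $\zeta=\hat N-\mu_1\pi_1$, so that Step 5 is unchanged. Each $\xi_i$ gains the term $(\varrho\pi_1)(x_i)$, whose expected absolute value is at most $M\,\mathbb E|\varrho(X^{(1)})|$. Step 2 bounds its contribution to (7). ∎

### S4 Proof of Theorem 3

We use Hoeffding's inequality in the following form. If each of $B$ independent blocks is good with probability at least $3/4$, then more than half are good with probability at least $1-e^{-B/8}$.

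For $S\supseteq S^*$, write $b_S$ and $\pi_S$ for the target bias and density based on the coordinates $S$. On $Q$ we have $c\le\pi_S\le C$.

Put $\eta_1=C\sqrt{B_1/n}$. The sample size condition makes $\eta_1$ smaller than both one and $\frac12\min_Q\pi_S$. By Theorem 2 and Markov's inequality, each block in the first step has both supremum errors at most $\eta_1$ with probability at least $3/4$. Take medians and a union bound over at most $p^d$ sets. With probability at least $1-\delta/2$,
$$
\sup_Q|\bar b_S-b_S+b_S(0)|\le\eta_1,\qquad\sup_Q|\bar\pi_S-\pi_S|\le\eta_1 \tag{10}
$$
for all $S\supseteq S^*$ of size $d$.

Let $A^*$ attain the minimum in the theorem, and call this minimum $\epsilon$. Consider a pair containing $A^*$, with its set $S$ and function $u$. Then $S\supseteq S^*$, $\|u\|=1$ and $\langle u,1\rangle=0$.

The variable $2^{-d}Y^{(t)}u(X_S^{(t)})/\pi_S(X_S^{(t)})$ has mean $\langle u,m_t+b_S\rangle$. By Assumption 3.b, its second moment is at most $C$. Call a target block good if both of the following hold:

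- The block mean of this variable is within $C\sqrt{B_2/n_t}$ of its expectation.
- The block mean of $|Y^{(t)}u(X_S^{(t)})|$ is at most $C$.

By Chebyshev's and Markov's inequalities, each block is good with probability at least $3/4$. There are at most $p^rJ$ pairs containing $A^*$. So with probability at least $1-\delta/2$, most blocks are good for every such pair.

On a good block, (10) shows that replacing $\pi_S$ by $\bar\pi_S$ changes the mean by at most $C\eta_1$. It also gives $|\langle u,\bar b_S-b_S\rangle|\le\eta_1$. With probability at least $1-\delta$, therefore,
$$
|\hat T_{A^*A'}-\langle u_{A^*A'},m_t^\circ\rangle|\le\eta_2:=C\big(\sqrt{B_1/n}+\sqrt{B_2/n_t}\big)\quad\text{for all }A'.
$$

On this event, the selection criterion is at most $\epsilon+\eta_2$ at $A^*$, and hence also at $\hat A$. If $\varphi_{\hat A}\ne\varphi_{A^*}$, apply both bounds to the pair $\{A^*,\hat A\}$:
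$$
\|\varphi_{\hat A}-\varphi_{A^*}\|=|\langle u_{A^*\hat A},\varphi_{\hat A}-\varphi_{A^*}\rangle|\le2\epsilon+2\eta_2.
$$
Thus $\|\hat m-m_t^\circ\|\le3\epsilon+2\eta_2$. Substituting the values of $B_1$ and $B_2$ proves the theorem. ∎

### S5 Proof of Proposition 2

We use Theorem 2.5 of Tsybakov (2009) in the following form. Suppose that the targets of $P_0,\dots,P_{J'}$, with $J'\ge2$, are pairwise at least $2\epsilon$ apart, and that $\mathrm{KL}(P_j,P_0)\le\frac1{10}\log J'$ for all $j$. Then every estimator has error at least $\epsilon$ with probability at least $1/7$ under some $P_j$.

Throughout, take $f(H)=H\sim N(0,I_p)$ and Gaussian noises with covariances $\Sigma_0=I$ and $\Sigma_1=\Sigma_t=2I$. All models below satisfy Assumption 3 when $M$ is large. It suffices to prove the bound for each term of $\epsilon_n$ separately.

*The entropy term.* Let $g=m_s=0$ and $\varepsilon^{(k)}\sim N(0,1)$. Let $m_t$ range over $\mathcal F$ on a fixed set of coordinates, extended by zero outside $[-1,1]^r$. The divergence between two such models is at most $Cn_t\|m_t-m_t'\|^2$.

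Choose a constant $\Lambda$ such that $\log\mathcal N(\Lambda\epsilon)\le\frac12\log\mathcal N(\epsilon)$ for all small $\epsilon$. A maximal $\epsilon$-separated subset of $\mathcal F$ has at least $\mathcal N(\epsilon)$ elements. Some ball of radius $\Lambda\epsilon$ therefore contains at least $\mathcal N(\epsilon)^{1/2}$ of them. Their mutual divergences are at most $Cn_t\epsilon^2$. The stated criterion applies with $\epsilon$ equal to a small multiple of $n_t^{-1/(2+a)}$.

*The parametric term.* Let $\theta$ range over $0$ and the $2p$ vectors $\pm\lambda e_j$, where $\lambda$ is a small multiple of $\sqrt{\log(2p)/n}$. Let $k^*$ index a smallest dataset.

If $k^*=t$, take $g=m_s=0$, $m_t(x)=\theta^\top x$ and standard Gaussian $\varepsilon^{(k)}$.

If $k^*\in\{0,1\}$, put $\rho_0=1/2$ and $\rho_1=\rho_t=1/3$. Then $H$ given $X^{(k)}$ is $N(\rho_kX^{(k)},(1-\rho_k)I)$. Take
$$
g(H)=\theta^\top H,\qquad m_s(x)=-\rho_{1-k^*}\theta^\top x,\qquad m_t(x)=-\rho_t\theta^\top x,
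$$
with independent $\varepsilon^{(k)}\sim N(0,1-(1-\rho_k)|\theta|^2)$. In every dataset other than $k^*$, the response is $N(0,1)$ and independent of the covariates. In dataset $k^*$, its conditional law is $N((\rho_{k^*}-\rho_{1-k^*})\theta^\top X,1)$.

In both cases, the divergences from the model $\theta=0$ are at most $Cn\lambda^2$, and the functions $m_t$ are pairwise at least $c\lambda$ apart. The criterion applies with $J'=2p$.

In the second case, $b_t(x)=\rho_t\theta^\top x$ and only source $k^*$ carries information about $\theta$. Taking $k^*$ to be the smaller source shows that the term $n_s^{-1/2}$ in Theorem 2 cannot be improved. ∎
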